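\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

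\begin{document}

\title{Isogenies between families of totally degenerate abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two families of abelian varieties, we prove that outside a $p$-adically nowhere dense set of totally degenerate members of the first, every isogeny to a member of the second deforms. This proves the nowhere density conjecture for Hecke orbits of subvarieties on the totally degenerate locus of every Shimura variety of Hodge type. It also shows that in each genus $g\geq 4$, an open dense set of Mumford curves, including curves over number fields, is determined by the isogeny class of the Jacobian. The proof compares the valuations of Galois displacements of periods with Newton polyhedra of bounded complexity.
\end{abstract}

\maketitle

\section{Introduction}

We study the following question: \emph{Suppose that the very general member of one family of abelian varieties is isogenous to no member of a second family. Is the same true on a $p$-adically open set of members?} The exceptional members form a countable union of subvarieties, which is often dense in the complex topology and could a priori contain every algebraic point. A positive answer shows that a single local condition avoids all of them.

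The best known instance is the question of Katz and Oort, in which the first family is $\cA_g$ and the second is the Torelli locus. Algebraic points outside the exceptional set were found by Chai--Oort \cite{CO}, assuming the Andr\'e--Oort conjecture, and unconditionally by Tsimerman \cite{Ts}. Masser--Zannier \cite{MZ} showed that most algebraic points have this property when counted by height. These arguments are global, and they do not produce open sets.

On the local side, Maulik--Poonen \cite{MP} proved that in a family with good reduction, the locus where the N\'eron--Severi group jumps is $p$-adically nowhere dense. Applied to the product of two families, this controls the set of isogenous \emph{pairs}, but not its projection to the first factor. For Shimura varieties of Hodge type, a folklore conjecture recorded by Fu (see \cite[\S1]{Fu1}) predicts that the union of all Hecke translates of a subvariety of positive codimension is nowhere dense in the $\Cp$-points. Fu \cite{Fu1} proved this for certain projective Shimura varieties uniformized by products of Drinfeld spaces, using compactness and the properness of a group action. Fu also showed \cite{Fu2} that the analogous statement for general analytic group actions is false.

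We treat the totally degenerate locus, where neither compactness nor properness is available. Fix a prime $p$. Throughout, $S$ is a smooth irreducible variety over $\Qpbar$, and $A\to S$ is a principally polarized abelian scheme of relative dimension $g$. We let $V$ be a closed subvariety, defined over $\Cp$, of the coarse moduli space $\cA_h$.

\begin{defn}
Let $S^{\td}\subset S(\Cp)$ be the set of $s$ such that $A_s$ is \emph{totally degenerate}, meaning that its semi-abelian reduction is a torus. We say that $A_s$ \emph{has a quotient in $V$} if there is a surjective homomorphism $A_s\to B$ with $[B]\in V(\Cp)$.
\end{defn}

The homomorphism need not respect polarizations, so for $h=g$ it is an arbitrary isogeny. A property holds for the \emph{very general} point if it holds outside countably many proper closed subvarieties. Our main result is the following.

\begin{theorem}\label{thm:main}
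Suppose that the very general fiber of $A$ has no quotient in $V$. Then the set of $s\in S^{\td}$ such that $A_s$ has a quotient in $V$ is nowhere dense in $S(\Cp)$.
\end{theorem}

There is no hypothesis on $p$, on the monodromy of $A$, or on the dimension of $V$. We deduce the theorem from a statement about individual homomorphisms, which needs no hypothesis on the very general fiber.

\begin{theorem}\label{thm:deform}
There is a nowhere dense set $E\subset S^{\td}$ with the following property. Let $s\in S^{\td}\setminus E$, and let $B$ be a quotient of $A_s$ with $[B]\in V(\Cp)$. Then there is a continuous map $t\mapsto [B_t]$ from a neighborhood of $s$ to $V(\Cp)$ such that $[B_s]=[B]$ and each $B_t$ is a quotient of $A_t$.
\end{theorem}

In particular, we obtain the conjecture above on the totally degenerate locus.

\begin{theorem}\label{thm:hecke}
Let $\Sh$ be a Shimura variety of Hodge type with neat level, and let $Z\subset \Sh_{\Cp}$ be a closed subvariety with $\dim Z<\dim\Sh$. The union of all Hecke translates of $Z$, including those at $p$, meets $\Sh^{\td}$ in a nowhere dense set.
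\end{theorem}

The set $\Sh^{\td}$ is non-empty for every $p$ when, for instance, $\Sh$ is a Siegel or Hilbert--Siegel modular variety. We do not prove the conjecture in full: our argument says nothing about points whose reduction has a non-zero abelian part.

\subsection{Other results}
Bardelli--Pirola \cite{BP} proved that the Jacobian of a very general complex curve of genus $g\geq4$ is not isogenous to the Jacobian of any other curve. Here the two families coincide, so no comparison of dimensions can help, but Theorem \ref{thm:deform} still applies. Let $\cM_g[3]$ be the moduli space of smooth curves with symplectic level $3$ structure. Recall that a Mumford curve is a curve whose Jacobian is totally degenerate.

\begin{theorem}\label{thm:torelli}
Let $g\geq 4$. The locus of Mumford curves in $\cM_g[3](\Cp)$ has an open dense subset consisting of curves $X$ such that every curve whose Jacobian is isogenous to that of $X$ is isomorphic to $X$. This subset contains a Zariski dense set of curves defined over number fields of bounded degree.
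\end{theorem}

Theorem \ref{thm:main} may also be applied to powers of $A$. For example, de Gaay Fortman--Schreieder \cite{dGFS} proved that no power of a very general principally polarized abelian variety of dimension $g\geq4$ is isogenous to a product of Jacobians. For each fixed exponent, the same therefore holds on an open dense set of totally degenerate ones.

There is a parallel result for tori. Let $q_1,\dots,q_n$ be invertible regular functions on $S$. Let $\Gamma_s\subset\Cp^\times$ consist of the elements having a positive power in the group generated by the $q_i(s)$.

\begin{theorem}\label{thm:tori}
Let $Y\subset\Gm^m$ be a closed subvariety over $\Cp$. For $s$ outside a nowhere dense subset of $S(\Cp)$, every point of $Y\cap\Gamma_s^m$ is the value at $s$ of an analytic germ $t\mapsto y(t)$ with $y(t)\in Y\cap\Gamma_t^m$.
\end{theorem}

This is a $p$-adic counterpart, over a base of any dimension, of the bounded height theorem of Amoroso--Masser--Zannier \cite{AMZ} for pencils.

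\subsection{Ideas of Proofs}
A totally degenerate abelian variety is described by a matrix of multiplicative periods. The periods $y$ of a quotient of $A_s$ are monomials, with rational exponents, in those of $A_s$. The variety $V$ is cut out by power series $f(y)$ with bounded coefficients. The difficulty is that the exponents may have arbitrarily large powers of $p$ in their denominators. The resulting equations for $s$ then have unbounded complexity, and they converge only on smaller and smaller discs.

Given a sequence of such quotients, we split the characters of the torus containing $y$ into those whose exponents stay $p$-adically bounded and those whose exponents do not. We keep the former as functions of $s$, and we replace the latter by \emph{independent variables}. In the enlarged set of variables, the equations are specializations of one power series over a Noetherian ring, so their Newton polyhedra have bounded complexity.

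It remains to produce zeros whose valuations such a polyhedron cannot accommodate. These are the Galois conjugates of $(s,y)$. We use Kummer theory to prescribe how far they move in the new variables, and a small perturbation of $s$ to prescribe how far they move in the old ones. Both are open conditions on $s$.

Several ingredients have precedents. The strategy of excluding all Hecke translates by a local condition whose size comes from a Noetherian bound is due to Shankar--Tsimerman \cite{ST}, who work over function fields with curves having many branches at a point. Lemma \ref{lem:independent} is a form of an argument of Maulik--Poonen \cite{MP}, and Lemma \ref{lem:noether} is a variant of a device of Denef--van den Dries \cite{DvdD}. Kummer theory is a standard tool for studying division points, as in \cite{La}.

\subsection{Structure of Paper}
Section 2 recalls the theory of periods. In Section 3 we construct points whose Galois conjugates lie at prescribed distances. Section 4 proves the key statement, Theorem \ref{thm:key}, which concerns only power series. We prove Theorems \ref{thm:main}, \ref{thm:deform} and \ref{thm:hecke} in Section 5, and Theorems \ref{thm:torelli} and \ref{thm:tori} in Section 6.

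\section{Preliminaries on totally degenerate abelian varieties}

\subsection{Notation}
Let $v$ be the valuation on $\Cp$ with $v(p)=1$, let $\cO$ be its valuation ring, and let $\fm$ be the maximal ideal. The group $U=1+\fm$ is a $\Z_p$-module. For $u\in U^m$ and $\chi\in\Z_p^m$ we write $u^\chi=\prod_i u_i^{\chi_i}$.

We normalize $\log:\Cp^\times\to\Cp$ by $\log p=0$. Its kernel consists of the elements having a positive power in $p^{\Z}$, and $\Cp^\times=U\cdot\ker(\log)$. The map $\log:U\to\Cp$ is surjective with kernel $\mu_{p^\infty}$. We apply $v$, $\log$ and $\exp$ to vectors and matrices entry by entry.

\subsection{Periods}\label{sec:periods}
Let $T_g$ be the torus of symmetric $g\times g$ matrices with entries in $\Gm$. We use the following facts from the theory of uniformization; see \cite{Mu}, \cite{BL} and \cite[Chapters II--III]{FC}.

If $q\in T_g(\Cp)$ and $v(q)$ is positive definite, then the quotient $M(q)$ of $\Gm^g$ by the lattice spanned by the columns of $q$ is a totally degenerate principally polarized abelian variety. Every such variety arises in this way, and $M(q)$ depends only on the $\mathrm{GL}_g(\Z)$-orbit of $q$. A quotient of a totally degenerate abelian variety is totally degenerate.

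For $q'\in T_h(\Cp)$ with $v(q')$ positive definite, homomorphisms $M(q)\to M(q')$ correspond to pairs $(P,Q)$ of $h\times g$ integer matrices with
\begin{equation}\label{eq:hom}
Pq=q'Q.
\end{equation}
The products here use the $\Z$-module structure of $\Cp^\times$. The homomorphism is surjective precisely when $P$ has rank $h$. Applying $v$ to \eqref{eq:hom} shows that $P$ and $Q$ have the same rank.

Periods vary analytically. Indeed, let $n\geq3$ be prime to $p$. The totally degenerate locus of the moduli space with level $n$ structure is the union of the tubes of the strata of toric rank $g$ in a toroidal compactification, with the boundary removed. On each tube the periods are analytic functions defined over $\Q_p(\zeta_n)$ \cite[Chapter IV, Theorem 6.7]{FC}. Pulling back to $S$ and shrinking gives the following.

\begin{proposition}\label{prop:disc}
The set $S^{\td}$ is open. Each of its non-empty open subsets contains a polydisc $\bD\cong\cO^e$, where $e=\dim S$, with the following property. There are a finite extension $K/\Q_p$ and a symmetric matrix $q(s)$ of units of $K\langle s_1,\dots,s_e\rangle$ such that $A_s\cong M(q(s))$ for $s\in\bD$, and $q_{ij}(s)/q_{ij}(0)\in 1+p^2\cO_K\langle s\rangle$.
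\end{proposition}

In particular, $\ell=\log q$ has entries in $K\langle s\rangle$, and $q(t)=q(s)\exp(\ell(t)-\ell(s))$ entry by entry.

\subsection{Charts}
A \emph{chart} of a split torus $T$ of dimension $m$ consists of a basis $y_1,\dots,y_m$ of its character group and an integer $0\leq\rho\leq m$. To a chart we attach
\begin{align*}
\Omega&=\{y\in T(\Cp): v(y_i)>0\text{ for }i\leq\rho,\ v(y_i)=0\text{ for }i>\rho\},\\
R&=\Z[y_{\rho+1}^{\pm1},\dots,y_m^{\pm1}][[y_1,\dots,y_\rho]].
\end{align*}
The set $\Omega$ is stable under multiplication by $U^m$, and elements of $R\otimes\Cp$ define continuous functions on it.

\begin{proposition}\label{prop:charts}
There are finitely many charts of $T_h$, on which $v(q')$ is positive definite, such that:
\begin{enumerate}
\item Every totally degenerate principally polarized abelian variety of dimension $h$ is $M(q')$ for some $q'$ in one of the charts.
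\item On each chart the map $q'\mapsto[M(q')]\in\cA_h(\Cp)$ is continuous, and the preimage of $V$ is the common zero set of finitely many elements of $R\otimes\Cp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a smooth admissible cone decomposition as in \cite[Chapter IV, \S2]{FC}. Up to $\mathrm{GL}_h(\Z)$, it has finitely many cones whose relative interiors consist of positive definite forms. By smoothness, the condition that $v(q')$ lie in one of these relative interiors defines a chart. This gives (1).

Mumford's construction (\cite{Mu}, \cite[Chapter IV, \S3]{FC}) gives a principally polarized abelian scheme over $R'=R[(y_1\cdots y_\rho)^{-1}]$ whose fiber at $q'\in\Omega$ is $M(q')$. The map in (2) is thus induced by a morphism $\Spec (R'\otimes\Cp)\to\cA_{h,\Cp}$, and so is continuous. The preimage of $V$ is defined by a finitely generated ideal. Multiplying its generators by monomials puts them in $R\otimes\Cp$.
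\end{proof}

\section{Constructing points with specified Galois conjugates}

In this section and the next, we fix a finite extension $K/\Q_p$ and put $\bD=\cO^e$. We also fix a finite-dimensional $\Q_p$-subspace $\Lambda\subset K\langle s_1,\dots,s_e\rangle$, with a basis $\lambda_1,\dots,\lambda_d$ contained in $\cO_K\langle s\rangle$.

Let $G\subset\Gal(\Qpbar/K)$ be the subgroup fixing $\ker(\log)$ pointwise. It acts on $\Cp$ by isometries, and $\sigma(\lambda(s))=\lambda(\sigma s)$ for $\lambda\in\Lambda$.

\subsection{The depth of a Galois element}
For $\sigma\in G$ and $a\in\Cp$, choose $y\in\Cp^\times$ with $\log y=a$ and set
\[
[\sigma,a]=\sigma(y)/y.
\]
This is independent of $y$, and it lies in $U$ because we may take $y\in U$. It is additive in $a$, and it equals $\exp(\sigma a-a)$ when $v(a)\geq2$. Hence it is continuous and $\Z_p$-linear in $a$. Put $\theta=p/(p-1)$.

\begin{lemma}\label{lem:depth}
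The formula
\[
\theta\, p^{\dep_\sigma(a)}=\lim_{k\to\infty}p^k\,v\big([\sigma,p^{-k}a]-1\big)
\]
defines a function $\dep_\sigma:\Cp\to\mathbb{R}\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item $\dep_\sigma(a+b)\geq\min(\dep_\sigma a,\dep_\sigma b)$, and $\dep_\sigma(ca)=v(c)+\dep_\sigma(a)$ for $c\in\Q_p$.
\item If $\dep_\sigma(a)<0$, then $v([\sigma,a]-1)=\theta\,p^{\dep_\sigma(a)}$.
\item If $\dep_\sigma(a)\geq0$, then $[\sigma,a]=\exp(\sigma a-a)$.
\item $\dep_\sigma(a)\geq v(a)-3$. In particular, $\dep_\sigma$ is constant near any point at which it is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in U$ we have $u^p-1\equiv(u-1)^p$ modulo $p(u-1)$. Therefore $v(u^p-1)=p\,v(u-1)$ if $v(u-1)<\theta/p$, and $v(u^p-1)\geq\theta$ otherwise.

Write $\nu_k=v([\sigma,p^{-k}a]-1)$. By the above, $\nu_k<\theta$ if and only if $\nu_{k+1}<\theta/p$, and in that case $\nu_k=p\nu_{k+1}$. So $p^k\nu_k$ is eventually constant if some $\nu_k$ is less than $\theta$, and it tends to infinity otherwise. Moreover, the limit is less than $\theta$ exactly when $\nu_0<\theta$, and it then equals $\nu_0$. This proves that the limit exists, and proves (2).

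If $\dep_\sigma(a)\geq0$, then $\nu_0\geq\theta>1/(p-1)$. Thus $[\sigma,a]$ is the exponential of its logarithm $\sigma a-a$, which is (3). Part (1) follows from the $\Z_p$-linearity of $[\sigma,\cdot]$. Finally, $v(a)\geq2$ implies $\nu_0\geq2\geq\theta$, and hence $\dep_\sigma(a)\geq 0$. Scaling by powers of $p$ gives (4).
\end{proof}

\begin{lemma}\label{lem:kummer}
Let $K'/K$ be finite, and let $a_1,\dots,a_n\in K'$ be linearly independent over $\Q_p$. There is an integer $b$ such that for all $b_1,\dots,b_n\in\Z_{\geq b}\cup\{\infty\}$, some $\sigma\in G$ fixing $K'$ satisfies $\dep_\sigma(a_i)=b_i$ for every $i$.
\end{lemma}

\begin{proof}
After scaling we may assume $v(a_i)\geq2$. Put $z_0=p$ and $z_i=\exp(a_i)$. Kummer theory and the map $(v,\log)$ identify $H^1(K',\Q_p(1))$ with $\Q_p\oplus K'$, so the classes of $z_0,\dots,z_n$ are linearly independent.

Let $F=K'(\mu_\infty)$. The group $\Gal(F/K')$ is abelian and acts non-trivially on $\Q_p(1)$, so $H^1(\Gal(F/K'),\Q_p(1))=0$. The classes therefore stay independent over $F$. Fix a compatible system of primitive roots of unity $\zeta_{p^k}$, and define $\kappa:\Gal(\Qpbar/F)\to\Z_p^{n+1}$ by
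\[
\sigma(z_i^{1/p^k})=\zeta_{p^k}^{\kappa_i(\sigma)}z_i^{1/p^k}.
\]
The $\kappa_i$ are linearly independent, so $\kappa$ has open image. The roots of $p$ of order prime to $p$ generate a pro-prime-to-$p$ extension of $F$, so the subgroup fixing them has the same image. An element $\sigma$ of this subgroup with $\kappa_0(\sigma)=0$ lies in $G$. Since $v(\zeta_{p^k}-1)=\theta p^{-k}$ for $k\geq 1$, it satisfies $\dep_\sigma(a_i)=v(\kappa_i(\sigma))$. The lemma follows.
\end{proof}

\subsection{Spread points}
We need two further lemmas.

\begin{lemma}\label{lem:independent}
The set $E_0$ of $s\in\bD$ at which some non-zero element of $\Lambda$ vanishes is closed and nowhere dense.
\end{lemma}

\begin{proof}
It suffices to consider the compact set $\Lambda_1$ of primitive vectors in $\bigoplus\Z_p\lambda_i$. Hence $E_0$ is closed. Let $\|\cdot\|$ be the supremum norm on a closed polydisc in $\bD$ with radius in $|\Cp^\times|$. We may cover $\Lambda_1$ by finitely many sets $\{\lambda:\|\lambda-\psi_j\|<\|\psi_j\|\}$ with $\psi_j\in\Lambda_1$. As the residue field is infinite, some point $s$ of the polydisc satisfies $|\psi_j(s)|=\|\psi_j\|$ for all $j$. Then $s\notin E_0$.
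\end{proof}

The next lemma will let us treat equations whose coefficients are moved by $G$.

\begin{lemma}\label{lem:ramsey}
Given $\bc_1,\dots,\bc_N\in\Cp^J$, there is a finite set $\Sigma\subset\Q$ with the following property. Let $L,L'$ be linear forms on $\Cp^J$, and let $I$ be a set of at least $4^J$ indices $k$ with $L(\bc_k)L'(\bc_k)\neq0$. Then there are $k\neq l$ in $I$ such that
\[
v\big(L(\bc_k)/L'(\bc_k)\big)-v\big(L(\bc_l)/L'(\bc_l)\big)\in\Sigma.
\]
\end{lemma}

\begin{proof}
For each set of $J+1$ indices, fix a non-trivial relation $\sum r_k\bc_k=0$ supported on it. Let $\Sigma_0$ consist of all the numbers $v(r_k)-v(r_l)$ with $r_kr_l\neq0$. Call a pair $\{k,l\}\subset I$ \emph{good for $L$} if $v(L(\bc_k))-v(L(\bc_l))\in\Sigma_0$.

In the equation $\sum r_kL(\bc_k)=0$ the least valuation occurs twice. So any $J+1$ elements of $I$ contain a pair which is good for $L$, and likewise a pair which is good for $L'$. By Ramsey's theorem, $I$ has $J+1$ elements all of whose pairs are good for $L$. One of these pairs is also good for $L'$. We may take $\Sigma=\Sigma_0-\Sigma_0$.
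\end{proof}

Now fix a vector $\bc\in\Cp^J$. For each tuple $\sigma_1,\dots,\sigma_N$ in $G$, fix a set $\Sigma$ as in Lemma \ref{lem:ramsey} for the vectors $\sigma_1\bc,\dots,\sigma_N\bc$.

\begin{defn}\label{def:spread}
A point $x\in\bD$ is \emph{$N$-spread} if there are $\sigma_1,\dots,\sigma_N\in G$ such that:
\begin{enumerate}
\item[(a)] The numbers $b_{ki}=\dep_{\sigma_k}(\lambda_i(x))$ are finite and at least $N$. When they are listed in the lexicographic order of $(k,i)$, each exceeds the previous one by at least $N$.
\item[(b)] The entries of the vectors $t_k=v(\sigma_kx-x)$ are finite and greater than $N$. Moreover $\mu\cdot(t_k-t_l)\notin\Sigma$ whenever $k\neq l$ and $\mu\in\Z^e$ is non-zero with $\|\mu\|_\infty\leq N$.
\end{enumerate}
\end{defn}

\begin{proposition}\label{prop:spread}
The points which are $N$-spread for every $N$ are dense in $\bD$.
\end{proposition}

\begin{proof}
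By Baire's theorem, it suffices to show that the $N$-spread points form an open dense set. For fixed $\sigma_k$, the quantities $b_{ki}$ and $t_k$ are locally constant in $x$ where they are finite. This gives openness.

By Lemma \ref{lem:independent}, the $\Qpbar$-points $x_0\notin E_0$ are dense, so it suffices to approximate such a point. Choose $a_1,\dots,a_N\in\Qpbar$ so that the $\lambda_i(x_0)$ and the $a_l$ together are linearly independent over $\Q_p$. Lemma \ref{lem:kummer} provides an integer $b$ and elements $\sigma_k\in G$, fixing $x_0$ and every $a_l$, such that (a) holds at $x_0$ and
\[
\dep_{\sigma_k}(a_k)=b,\qquad \dep_{\sigma_k}(a_l)=\infty\quad(l\neq k).
\]
Choose $\xi_l\in U$ with $\log\xi_l=p^{-b-1}a_l$. By Lemma \ref{lem:depth}, we have $\sigma_k\xi_l=\xi_l$ for $l\neq k$, and $v(\sigma_k\xi_k-\xi_k)=1/(p-1)$. Put
\[
x=x_0+\sum_{l=1}^N\xi_l\cdot(p^{n_{l1}},\dots,p^{n_{le}}).
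\]
If the integers $n_{lj}$ are large, then $x$ is as close to $x_0$ as we like, and (a) holds at $x$. The $j$th entry of $t_k$ is $n_{kj}+1/(p-1)$. The set $\Sigma$ does not depend on the $n_{lj}$. So (b) holds once the vector $(n_{lj})$ has large entries and avoids finitely many affine hyperplanes.
\end{proof}

\section{Power series along monomial correspondences}

Fix a chart $(\Omega,R)$ of a torus of dimension $m$, and an element $f\in R\otimes\Cp$. Suppose that $s\in\bD$, $y\in\Omega$ and $\gamma\in\Lambda^m$ satisfy $\log y=\gamma(s)$. For $t$ near $s$ we then have the analytic germ
\begin{equation}\label{eq:germ}
y(t)=y\cdot\exp\big(\gamma(t)-\gamma(s)\big)\in\Omega .
\end{equation}
Let $E(f)$ be the set of $s\in\bD$ for which there is such a pair $(y,\gamma)$ with $f(y)=0$, but with $f(y(t))$ not identically zero on any neighborhood of $s$.

\begin{theorem}\label{thm:key}
The set $E(f)$ is nowhere dense in $\bD$.
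\end{theorem}

\subsection{Newton polyhedra in Noetherian families}

\begin{lemma}\label{lem:noether}
Let $\cR$ be a Noetherian ring, and let $F_1,\dots,F_J\in\cR[[Z_1,\dots,Z_n]]$. There is a finite set $\Delta\subset\N^n$ with the following property. Let $\pi:\cR\to\cO$ be a ring homomorphism. For $\bc\in\Cp^J$ write
\[
F=\sum_jc_j\pi(F_j)=\sum_\alpha L_\alpha(\bc)Z^\alpha,
\]
so that each $L_\alpha$ is a linear form depending on $\pi$. If $F$ is non-zero and vanishes at $Z\in(\fm\setminus\{0\})^n$, then there are $\alpha\neq\beta$ in $\Delta$ with $L_\alpha(\bc)L_\beta(\bc)\neq0$ and
\[
v\big(L_\alpha(\bc)/L_\beta(\bc)\big)=(\beta-\alpha)\cdot v(Z).
\]
\end{lemma}

\begin{proof}
Let $\mathbf{e}_\alpha\in\cR^J$ be the vector of coefficients of $Z^\alpha$ in the $F_j$. The $\cR[Z]$-submodule of $\cR[Z]^J$ generated by all the $\mathbf{e}_\alpha Z^\alpha$ is generated by those with $\alpha$ in a finite set $\Delta$. Comparing multidegrees, each $\mathbf{e}_\alpha$ is an $\cR$-linear combination of the $\mathbf{e}_\beta$ with $\beta\in\Delta$ and $\beta\leq\alpha$ componentwise. Hence $L_\alpha(\bc)$ is an $\cO$-linear combination of the corresponding $L_\beta(\bc)$.

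All the $v(Z_i)$ are finite and positive. So a non-zero term of $F(Z)$ with index outside $\Delta$ has strictly larger valuation than some term with index in $\Delta$. Since $F(Z)=0$, the least valuation of a term is attained twice, and both indices must lie in $\Delta$.
\end{proof}

\subsection{Sequences of exponents}
The \emph{leading index} of a non-zero $\psi\in\Lambda$ is the least $i$ such that the coefficient of $\lambda_i$ in $\psi$ is non-zero.

\begin{lemma}\label{lem:basis}
Let $\gamma_n:\Q_p^m\to\Lambda$ be a sequence of linear maps. After passing to a subsequence, there are a $\Z_p$-basis $\chi_1,\dots,\chi_m$ of $\Z_p^m$ and an integer $0\leq r\leq m$ such that:
\begin{enumerate}
\item For $i>r$, the sequence $\gamma_n\chi_i$ is bounded.
\item For $i\leq r$, there are integers $a_{i,n}\to\infty$ such that $p^{a_{i,n}}\gamma_n\chi_i$ converges to some $\psi_i\neq0$.
\item For distinct $i,j\leq r$, either $|a_{i,n}-a_{j,n}|\to\infty$, or else $a_{i,n}=a_{j,n}$ for all $n$ and $\psi_i,\psi_j$ have different leading indices.
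\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_0=\Q_p^m$. If the restrictions $\gamma_n|_{X_j}$ are unbounded, pass to a subsequence and choose integers $a^{(j)}_n\to\infty$ so that $p^{a^{(j)}_n}\gamma_n|_{X_j}$ converges to some $\phi_j\neq0$. Put $X_{j+1}=\ker\phi_j$ and continue. This stops at a subspace $X_u$ on which the $\gamma_n$ are bounded. By construction, $a_n^{(j)}-a_n^{(j+1)}\to\infty$ whenever both are defined.

Refine the chain by inserting the subspaces $\phi_j^{-1}(\langle\lambda_i,\dots,\lambda_d\rangle)$ between $X_j$ and $X_{j+1}$. Above $X_u$, each step of the refined chain has dimension at most one. Choose a $\Z_p$-basis of $\Z_p^m$ adapted to this chain, listing the vectors in $X_u$ last. The basis vectors in $X_j\setminus X_{j+1}$ have images under $\phi_j$ with distinct leading indices, and we assign them the sequence $a_n^{(j)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
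We may assume $d,e\geq1$, since otherwise $E(f)$ is empty. Write $f=\sum_{j=1}^Jc_jf_j$ with $f_j\in R$, and use $\bc=(c_j)$ in Definition \ref{def:spread}. For $\sigma\in G$ put $f^\sigma=\sum\sigma(c_j)f_j$, so that $f^\sigma(\sigma y)=\sigma(f(y))$.

Let $x$ be $N$-spread for every $N$. By Proposition \ref{prop:spread}, it suffices to show that $x$ is not in the closure of $E(f)$. Suppose instead that $s_n\to x$ with $s_n\in E(f)$, and let $(y_n,\gamma_n)$ be the corresponding pairs. We regard $\gamma_n\in\Lambda^m$ as a linear map $\Q_p^m\to\Lambda$ and apply Lemma \ref{lem:basis}.

Choose an integer $c\geq0$ such that
\[
\gamma_n\chi_i=p^{-c}\sum_{j=1}^d g_{ij,n}\lambda_j\quad\text{with }g_{ij,n}\in\Z_p\qquad(i>r),
\]
and such that every non-zero coefficient of every $\psi_i$ has valuation in $[-c,c]$. Let $\iota(i)$ be the leading index of $\psi_i$, and let $v_i$ be the valuation of the corresponding coefficient.

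\medskip
\noindent\emph{Step 1: A Noetherian family.}
Define $\Phi_n:\fm^e\times\fm^r\to\Omega$ by $\Phi_n(z,w)=y_n\cdot u$, where $u\in U^m$ is determined by
\begin{equation}\label{eq:u}
u^{\chi_i}=
\begin{cases}
1+w_i&i\leq r,\\
\exp\big((\gamma_n\chi_i)(s_n+p^{c+2}z)-(\gamma_n\chi_i)(s_n)\big)&i>r.
\end{cases}
\end{equation}
Consider the Noetherian ring
\[
\cR=\cO_K\langle s,g_{ij},y_{\rho+1}^{\pm1},\dots,y_m^{\pm1}\rangle[[y_1,\dots,y_\rho]].
\]
Let $\pi_n:\cR\to\cO$ be evaluation at $(s_n,g_{ij,n},y_n)$. We claim that there are $F_j\in\cR[[z,w]]$, independent of $n$, with $f_j\circ\Phi_n=\pi_n(F_j)$.

The argument of the exponential in \eqref{eq:u} is the image under $\pi_n$ of
\[
p^{-c}\sum_jg_{ij}\big(\lambda_j(s+p^{c+2}z)-\lambda_j(s)\big).
\]
This lies in $p^2\cR[[z]]$ and has no constant term, so its exponential lies in $1+(z)\cR[[z]]$. The $\chi_i$ form a $\Z_p$-basis, so each coordinate of $u$ is a product of $\Z_p$-powers of the $u^{\chi_i}$. It is therefore given by a fixed element of $1+(z,w)\cR[[z,w]]$. Finally, the binomial theorem expands $f_j(y\cdot u)$ as a power series in $u_1-1,\dots,u_m-1$ with coefficients in $R$. Substituting gives $F_j$. The substitutions commute with evaluation, because all coefficients are integral and all power series variables are evaluated in $\fm$. This proves the claim.

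Let $\Delta\subset\N^{e+r}$ be the set given by Lemma \ref{lem:noether}, and let $D\geq 1$ bound the entries of its elements. Choose $N$ so that
\[
N>2c+2,\qquad N\geq D,\qquad N\geq4^J|\Delta|^2,\qquad p^{N-2c}>2mD.
\]
Let $\sigma_k$, $b_{ki}$, $t_k$ and $\Sigma$ be as in Definition \ref{def:spread} for the $N$-spread point $x$. From now on $n$ is large in terms of all these choices. In particular, the quantities $b_{ki}$ and $t_k$ are the same at $s_n$ as at $x$.

\medskip
\noindent\emph{Step 2: Zeros coming from Galois conjugates.}
By the $\Z_p$-linearity of $[\sigma_k,\cdot]$, the point $\sigma_k(y_n)/y_n\in U^m$ satisfies
\[
\big(\sigma_k(y_n)/y_n\big)^{\chi_i}=[\sigma_k,(\gamma_n\chi_i)(s_n)].
\]
For $i>r$, the element $(\gamma_n\chi_i)(s_n)$ has depth at least $N-c>0$. By Lemma \ref{lem:depth}(3), the right side is then $\exp\big((\gamma_n\chi_i)(\sigma_ks_n)-(\gamma_n\chi_i)(s_n)\big)$. It follows that $\sigma_k(y_n)=\Phi_n(z_k,w_k)$, where
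\[
z_k=p^{-c-2}(\sigma_ks_n-s_n)\in\fm^e,\qquad w_{ki}=[\sigma_k,(\gamma_n\chi_i)(s_n)]-1\quad(i\leq r).
\]
Thus $f^{\sigma_k}\circ\Phi_n=\sum_j\sigma_k(c_j)\pi_n(F_j)$ vanishes at $(z_k,w_k)$.

This power series is not zero. Indeed, there are $t$ arbitrarily close to $s_n$ with $f(y_n(t))\neq0$, and then $f^{\sigma_k}$ does not vanish at
\[
\sigma_k(y_n(t))=\sigma_k(y_n)\exp\big(\gamma_n(\sigma_kt)-\gamma_n(\sigma_ks_n)\big).
\]
By \eqref{eq:u}, this point equals $\Phi_n(z,w)$ for $z=p^{-c-2}(\sigma_kt-s_n)$ and a suitable $w$.

We now compute valuations. We have $v(z_k)=t_k-(c+2,\dots,c+2)$. For $i\leq r$, condition (a) and the inequality $N>2c$ show that the leading term of $\psi_i(x)$ has strictly smaller depth than its other terms. So $\dep_{\sigma_k}(\psi_i(x))=v_i+b_{k,\iota(i)}$. Since $p^{a_{i,n}}(\gamma_n\chi_i)(s_n)\to\psi_i(x)$, Lemma \ref{lem:depth} gives
\[
v(w_{ki})=\theta\,p^{\epsilon_{ki}},\qquad\text{where }\epsilon_{ki}=v_i+b_{k,\iota(i)}-a_{i,n}.
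\]
The exponents $\epsilon_{ki}$ tend to $-\infty$ with $n$. By condition (a) and Lemma \ref{lem:basis}(3), the exponents attached to distinct pairs $(k,i)$ differ by at least $N-2c$.

\medskip
\noindent\emph{Step 3: The contradiction.}
Put $\omega_k=v(z_k,w_k)$. For each $k$, Lemma \ref{lem:noether} gives $\alpha\neq\beta$ in $\Delta$ such that $L_\alpha(\sigma_k\bc)L_\beta(\sigma_k\bc)\neq 0$ and
\[
v\big(L_\alpha(\sigma_k\bc)/L_\beta(\sigma_k\bc)\big)=(\beta-\alpha)\cdot\omega_k.
\]
The linear forms $L_\alpha$ depend on $n$ but not on $k$. One pair $(\alpha,\beta)$ occurs for at least $4^J$ values of $k$. By Lemma \ref{lem:ramsey}, there are $k\neq l$ with $(\beta-\alpha)\cdot(\omega_k-\omega_l)\in\Sigma$. Write $\beta-\alpha=(\mu,\mu')\in\Z^e\times\Z^r$, a non-zero vector with entries bounded by $D$. We obtain
\begin{equation}\label{eq:final}
\mu\cdot(t_k-t_l)+\eta\in\Sigma,\qquad\text{where }\eta=\theta\sum_{i\leq r}\mu'_i\big(p^{\epsilon_{ki}}-p^{\epsilon_{li}}\big).
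\end{equation}
After passing to a subsequence, $k,l,\mu,\mu'$ do not depend on $n$. The finite set $\Sigma$ does not depend on $n$ either, while the real number $\eta$ tends to $0$.

If $\mu\neq0$, then \eqref{eq:final} forces $\mu\cdot(t_k-t_l)\in\Sigma$, contrary to condition (b). If $\mu=0$, then $\mu'\neq0$, and \eqref{eq:final} forces $\eta=0$ for large $n$. But $\eta/\theta$ is a non-trivial combination of at most $2m$ powers of $p$, with integer coefficients bounded by $D$ and exponents at least $N-2c$ apart. Since $p^{N-2c}>2mD$, the term with the largest exponent exceeds all the others together in absolute value. Hence $\eta\neq0$, a contradiction. \qed

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:deform}}
Let $E$ be the set of $s\in S^{\td}$ at which the conclusion fails for some $B$. It suffices to show that $E$ is nowhere dense in each polydisc $\bD$ given by Proposition \ref{prop:disc}.

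Let $\Lambda$ be the $\Q_p$-span of the entries of $\ell=\log q$. For each of the charts in Proposition \ref{prop:charts}, choose finitely many equations $f$ for the preimage of $V$. By Lemma \ref{lem:independent} and Theorem \ref{thm:key}, the union of $E_0$ and these finitely many sets $E(f)$ is nowhere dense. We show that a point $s\in\bD$ outside this union is not in $E$.

Let $A_s\to B$ be surjective, with $[B]\in V(\Cp)$. Then $B\cong M(q')$ for some $q'$ in one of our charts $\Omega$, and $Pq(s)=q'Q$ for integer matrices $P,Q$ of rank $h$. Choose a rational matrix $Q^+$ with $QQ^+=1$, and put $\ell'=P\ell Q^+$. This matrix has entries in $\Lambda$, and $\ell'(s)=\log q'$. The identities
\[
{}^t\ell'=\ell',\qquad P\ell=\ell'Q
\]
hold at $s$. They are identities between elements of $\Lambda$, and $s\notin E_0$, so they hold on all of $\bD$.

For $t$ near $s$, define $q'(t)=q'\exp(\ell'(t)-\ell'(s))$ entry by entry. This is a point of $\Omega$, and $Pq(t)=q'(t)Q$. By \S\ref{sec:periods}, the abelian variety $B_t=M(q'(t))$ is a quotient of $A_t$.

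The coordinates of the chart are monomials in the matrix entries, so $q'(t)$ is a germ of the form \eqref{eq:germ}. Each equation $f$ of $V$ vanishes at $q'$. Since $s\notin E(f)$, it vanishes at $q'(t)$ for all $t$ near $s$. Thus $[B_t]\in V(\Cp)$, and $t\mapsto[B_t]$ is continuous by Proposition \ref{prop:charts}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Proper closed subvarieties of $S_{\Cp}$ are nowhere dense in $S(\Cp)$. By Baire's theorem, countably many of them cannot cover a non-empty open set. If $A_s$ had a quotient in $V$ for some $s\in S^{\td}\setminus E$, then by Theorem \ref{thm:deform} so would every nearby fiber. This contradicts the hypothesis. \qed

\subsection{Proof of Theorem \ref{thm:hecke}}
Change-of-level maps are finite \'etale, so we may shrink the level. By Zarhin's trick, we may then assume that $\Sh$ carries a principally polarized abelian scheme $A$ whose classifying map $j:\Sh\to\cA_g$ is quasi-finite. Points related by a Hecke correspondence have isogenous fibers. Let $S$ be a connected component of $\Sh_{\Qpbar}$, and let $V$ be the Zariski closure of $j(Z)$. By Theorem \ref{thm:main}, it suffices to check that the very general fiber over $S$ is not isogenous to a point of $V$.

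Let $k\subset\Cp$ be a countable algebraically closed field over which $S$, $A$ and $V$ are defined. If $A_s$ is isogenous to $B$ with $[B]\in V$, then $A_s$ and its polarization descend to any algebraically closed field of definition of $B$. So $j(s)$ has transcendence degree at most $\dim V<\dim S$ over $k$. Hence $s$ lies on one of the countably many proper closed subvarieties of $S$ defined over $k$. \qed

\section{Additional results}

\subsection{Curves determined by an isogeny class}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Let $S=\cM_g[3]_{\Qpbar}$, which is smooth and irreducible, and let $A$ be the universal Jacobian. Then $S^{\td}$ is the non-empty open set of Mumford curves. Let $V\subset\cA_g$ be the closure of the Torelli locus; its points are products of Jacobians of smooth curves. Take $E$ as in Theorem \ref{thm:deform}, and let $W$ be the complement of its closure in $S^{\td}$.

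Let $s\in W$, and suppose that $A_s$ is isogenous to a Jacobian $B$ with $[B]\neq[A_s]$. By continuity, $[B_t]\neq[A_t]$ for all $t$ near $s$. We may choose such a $t$ to be very general. Then $A_t$ is simple, so $B_t$ is the Jacobian of a smooth curve. This curve is not isomorphic to the one parametrized by $t$, although their Jacobians are isogenous. As $\Cp$ and $\mathbb{C}$ are isomorphic fields, this contradicts the theorem of Bardelli--Pirola. Therefore $[B]=[A_s]$, and Torelli's theorem gives the first assertion.

For the second, choose an \'etale map $\varphi$ from a dense open subvariety of $\cM_g[3]$ to $\mathbb{A}^{3g-3}$, defined over a number field. The image of $W$ is non-empty and open, and $\Qbar$ is dense in $\Cp$. So the image contains $a+p^n\Z^{3g-3}$ for some algebraic point $a$ and some $n$. This set is Zariski dense, and its preimages under $\varphi$ have bounded degree over $\Q$.
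\end{proof}

\subsection{An analogue for tori}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Every non-empty open subset of $S(\Cp)$ contains a polydisc $\bD$, defined over a finite extension $K/\Q_p$, on which $q_j(s)/q_j(0)\in1+p^2\cO_K\langle s\rangle$ for all $j$. It suffices to work on $\bD$. Let $\Lambda$ be the $\Q_p$-span of the $\log q_j$.

Sorting points by the signs of the valuations of their coordinates covers $\Gm^m(\Cp)$ by $3^m$ charts. On each chart, the equations $f$ of $Y$ lie in $R\otimes\Cp$ after multiplication by monomials. By Theorem \ref{thm:key}, the union of the finitely many resulting sets $E(f)$ is nowhere dense.

Let $s$ lie outside this union, and let $y\in Y\cap\Gamma_s^m$. Write $y_i^N=\prod_jq_j(s)^{n_{ij}}$, and put $\gamma_i=N^{-1}\sum_jn_{ij}\log q_j$. The germ \eqref{eq:germ} satisfies $y_i(t)^N=\prod_jq_j(t)^{n_{ij}}$, so $y(t)\in\Gamma_t^m$. Since $s\notin E(f)$ for each equation $f$, it also lies in $Y$.
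\end{proof}

\end{document}
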